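\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\bv}{\mathbf v}
\newcommand{\bE}{\mathbf E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Supercriticality of Quenched Boolean Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Kauffman's random boolean network, each of $n$ vertices computes a fixed random function of bias $p$ from $r$ fixed random inputs, so the dynamics is deterministic. The annealed approximation of Derrida and Pomeau predicts chaos when $2p(1-p)r>1$. This has been justified for $O(\log n)$ steps, and on longer time scales for models that receive fresh randomness at every step. We treat the network itself, in the whole chaotic regime. We show that for some $c>0$, with high probability, all pairs among the first $n^c$ states of the orbit are at the predicted Hamming distance. In particular, up to time $n^c$ no state is repeated and a positive fraction of the vertices changes at every step.
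\end{abstract}

\section{Introduction}

Kauffman \cite{K} proposed in 1969 to model the regulatory network of a cell by a large automaton with random wiring and random rules. Simulations show two regimes. In the ordered one, the automaton soon falls into a short cycle. In the chaotic one, it wanders for a very long time before repeating a state. This paper is about the second regime.

The model has parameters $n,r\in\mathbb N$ and $p\in(0,1)$. Let $V=\{1,\dots,n\}$. Each $v\in V$ receives, all choices being independent:
\begin{itemize}
\item a list $y(v)=(y_1(v),\dots,y_r(v))$ of distinct \emph{inputs}, chosen uniformly from $V\setminus\{v\}$;
\item a \emph{rule} $f_v:\{0,1\}^r\to\{0,1\}$, whose $2^r$ values are independent Bernoulli($p$) variables;
\item a Bernoulli($p$) initial value $x_v(0)$.
\end{itemize}
Nothing is random after that, and the state evolves by
\[x_v(t+1)=f_v\big(x_{y_1(v)}(t),\dots,x_{y_r(v)}(t)\big).\]
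We fix $r,p$ and let $n\to\infty$. Write $d(x,x')$ for the fraction of vertices at which two states differ, and
\[\tau_n=\min\{t:\ x(t)=x(s)\text{ for some }s<t\}\]
for the length of the orbit, which is the transient plus the period.

Derrida and Pomeau \cite{DP} observed that if inputs and rules are resampled at every step, the distance between two states evolves by the map
\[\phi(u)=q\big(1-(1-u)^r\big),\qquad q=2p(1-p).\]
Put $\rho_0=q$ and $\rho_{s+1}=\phi(\rho_s)$. This sequence decreases to a limit $\rho$, which is positive exactly when $qr>1$. Within the same approximation, Bastolla and Parisi \cite{BP} found that $\tau_n$ is then exponential in $n$, in agreement with simulations.

For the true, or \emph{quenched}, network, the approximation is known to be correct as long as the vertices that influence a typical vertex form a tree, that is, for $O(\log n)$ steps \cite{DW,HN}. This gives a lower bound of order $\log n$ on $\tau_n$, and we know of no better one in the chaotic regime for any fixed $r$. Rigorous work on the model began with \L uczak and Cohen \cite{LC}. Lynch studied the cycles of two-input networks below and at the threshold \cite{L95}, and the spread of perturbations over logarithmic times for general rules \cite{L02}. He left the size of the cycle above the threshold open.

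Chatterjee and Durrett \cite{CD} reached long times by keeping the graph fixed and annealing the rules. They model the set of vertices that have just changed by a threshold contact process $(\xi_t)$: we have $\xi_0=V$, and each vertex with an input in $\xi_t$ belongs to $\xi_{t+1}$ with probability $q$, independently. Their result was completed by Mountford and Valesin.

\medskip\noindent\textbf{Theorem} \cite{CD,MV}. \emph{Let $qr>1$. For some $c>0$ and any $t_n\to\infty$, the density $|\xi_t|/n$ tends to $\rho$ in probability, uniformly in $t_n\le t\le e^{cn}$.}
\medskip

We remove the annealing altogether, on a polynomial time scale.

\begin{theorem}\label{main}
If $qr>1$, there is $c=c(r,p)>0$ such that
\[\max_{0\le s<t\le n^c}\big|d(x(s),x(t))-\rho_s\big|\longrightarrow0\quad\text{in probability.}\]
\end{theorem}

\begin{corollary}\label{cor}
If $qr>1$, then $\P(\tau_n>n^c)\to1$. Moreover, for any $\epsilon>0$ and $t_n\to\infty$, with probability tending to one, the fraction of vertices that change their value lies in $(\rho-\epsilon,\rho+\epsilon)$ at every step between $t_n$ and $n^c$.
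\end{corollary}

The obstacle is that after a large multiple of $\log n$ steps, $x(t)$ depends on the network globally and could be correlated with the rules in any way. One cannot argue uniformly over all states either, since chaotic networks may have fixed points \cite{MTBD}.

Our starting point is that the network holds a small supply of randomness which is released slowly. If $K$ is a small multiple of $\log n$, there are many trees of AND gates that output $1$ only when $K$ given vertices are all equal to $1$. Until it fires, such a \emph{detector} looks like a vertex with the constant rule $0$. We can therefore leave unrevealed which vertices it reads, and which vertices copy its output. As long as the orbit visits states far from all earlier ones, detectors keep firing for the first time, and this acts as a weak noise. The dynamics amplifies the noise, and so the next states are again far from all earlier ones.

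The main work is to repeat this argument polynomially many times without accumulating errors. We follow the conditional expectation of $x(t)$ given what was seen $O(\log n)$ steps earlier. It approximately obeys a mean-field equation, and we prove two deterministic statements about all approximate solutions of that equation. Proposition \ref{decor} says that polynomially small noise grows until it decorrelates two trajectories. Proposition \ref{relax} says that a solution whose variance stays bounded below reaches a particular vector $z$, with an accuracy that does not depend on its starting point. This resets the error in each round.

The vector $z$ consists of the local magnetisations of Derrida and Flyvbjerg \cite{DF}. Both propositions rest on an entropy inequality obtained by counting colourings, a directed version of those in \cite{Bo,BS,BBS}. We also use the device of conditioning on a few random coordinates \cite{Mo,RT}, applied here to times.

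\subsection{Comparison with the threshold contact process}

For fixed $s$, the number $\rho_s$ is the limiting density of $\xi_{s+1}$. The case $t=s+1$ of Theorem \ref{main} thus says that the contact process gives the correct density of activity in Kauffman's network at every step up to $n^c$.

Two parts of the expected picture are not proved here. The first is the exponential time scale: our constant $c$ is small, and the method stops when the detectors are used up. The second is a lower bound on the period alone, as opposed to the transient plus the period.

\section{Proof of Theorem \ref{main}}

From now on $qr>1$ and $n$ is large. We take the $y_i(v)$ independent and uniform on $V$. This is enough, because the original model is obtained by conditioning on an event whose probability has a positive limit.

The letter $C$ denotes constants depending only on $r,p$. A term $o(1)$ is bounded by a deterministic sequence tending to zero. That sequence depends only on $r,p$ and on any $o(1)$ terms in the hypotheses of the statement at hand.

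\subsection{The mean-field map}

Let
\[L=\lfloor c_0\log n\rfloor,\qquad R=\lfloor\log\log\log n\rfloor,\qquad \varepsilon_n=(\log n)^{-2},\]
where $c_0>0$ is so small that $(r+1)^{12L}\le n^{1/20}$ and $8^{6L}\le n^{1/(4r+4)}$. Fix $\eta\in(0,1)$ and then $\gamma\in(0,1/10)$ so that
\[(1-\eta)qr>1,\qquad (1-\eta)^{L/5}\le n^{-\gamma}.\]

Give each vertex an independent uniform \emph{spare input} $y_0(v)$, which plays no role in the dynamics. Let $B(v)$ be the set of vertices $y_{i_l}\cdots y_{i_1}(v)$ with $0\le l\le6L$ and $i_1,\dots,i_l\in\{0,\dots,r\}$. Call $v$ \emph{tree-like} if distinct index sequences give distinct vertices. We have $|B(v)|\le2n^{1/40}$, and exposing inputs one at a time gives, for $u\ne v$,
\begin{equation}\label{tree}
\P(v\text{ is not tree-like})\le n^{-0.9},\qquad \P(B(u)\cap B(v)\neq\emptyset)\le n^{-0.9}.
\end{equation}
Let $\deg(u)$ be the number of pairs $(v,i)$ with $1\le i\le r$ and $y_i(v)=u$.

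For $m\in\mathbb R^V$ write $\av m=n^{-1}\sum_vm_v$ and $\|m\|=\av{|m|}$. Products of vectors are coordinatewise. On $[0,1]^V$ put $d(m,m')=\av{m+m'-2mm'}$. This extends the earlier definition, and
\begin{equation}\label{polar}
2\av{(m-m')^2}=2d(m,m')-d(m,m)-d(m',m').
\end{equation}
The \emph{mean-field map} is $(\Phi m)_v=\E f_v(X_1,\dots,X_r)$, where the $X_i$ are independent Bernoulli($m_{y_i(v)}$) variables. On $\{0,1\}^V$ it is the dynamics of the network.

A \emph{profile} $P=(P_v)_{v\in V}$ is a family of laws on $A=\{0,1\}^2$. Let $(\Phi P)_v$ be the law of $(f_v(X_1,\dots,X_r),f_v(X_1',\dots,X_r'))$, where the pairs $(X_i,X_i')$ are independent with laws $P_{y_i(v)}$. With $\TV$ denoting total variation distance, set
\[\|P-P'\|=\frac1n\sum_v\TV(P_v,P'_v),\qquad\delta(P)=\frac1n\sum_v\big(P_v(0,1)+P_v(1,0)\big).\]
Elements of $A^V$ are identified with profiles of point masses.

Define $z=\Phi^R(p,\dots,p)$. Let $S$ be the set of $v$ such that
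\[f_v(a)=a_1\oplus a_2,\qquad f_{y_1(v)}(a)=a_1,\qquad f_{y_1y_1(v)}(a)=0\qquad\text{for all }a\in\{0,1\}^r,\]
where $\oplus$ is addition modulo $2$.

Let $\pi$ be the law of a rule and $\bv$ a uniformly chosen vertex. We write $H$ for entropy and $I$ for mutual information. A \emph{colouring} is a map $\sigma$ from $V$ to a fixed set of $\lfloor n^{1/(2r+2)}\rfloor$ colours. Its \emph{type} is the law of $(\sigma_\bv,f_\bv,\sigma_{y(\bv)})$. Let $D(\sigma)$ be the relative entropy of the law of $(f_\bv,\sigma_{y(\bv)})$ with respect to $\pi\otimes\mu^{\otimes r}$, where $\mu$ is the law of $\sigma_\bv$. Put
\[\Sigma(\sigma)=H(\sigma_\bv\mid f_\bv,\sigma_{y(\bv)})-D(\sigma).\]

\begin{lemma}\label{good}
With probability tending to one the network is \emph{good}, meaning that:
\begin{itemize}
\item[(G1)] for every colouring $\sigma$, at most $\exp(n\Sigma(\sigma)+n^{2/3})$ colourings have the same type;
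\item[(G2)] at most $n^{1/2}$ vertices are not tree-like, at most $n^{3/2}$ pairs $(u,v)$ have $B(u)\cap B(v)\ne\emptyset$, and $\av{\deg^2}\le C$;
\item[(G3)] $\av z=p+o(1)$, $d(z,z)=\rho+o(1)$, $\max_{t\le5L}\|\Phi^tz-z\|=o(1)$, and $\av{z(1-z)1_S}\ge1/C$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a type $\nu$, and let $\nu'$ be its marginal on the rule and the input colours. At most $e^{nH(\nu)}$ arrays $(\sigma_v,f_v,s_v)_{v\in V}$ have empirical law $\nu$. For each of them, the probability that the network has these rules and $\sigma_{y(v)}=s_v$ for all $v$ is
\[\prod_v\pi(f_v)\mu^{\otimes r}(s_v)=e^{-n(H(\nu')+D)}.\]
So the expected number of colourings of type $\nu$ is at most $e^{n\Sigma}$. There are at most $(n+1)^{C\sqrt n}$ types, and Markov's inequality gives (G1). Property (G2) follows from \eqref{tree} and the law of large numbers for the degrees.

For (G3), take the $r$-ary tree with independent rules and put independent Bernoulli($p$) values at depth $l$. Let $z^{(l)}$ be the conditional mean of the value at the root given the rules. This is a bounded martingale in $l$ with mean $p$, so it converges almost surely. Two independent samples of the values give different results at the root with probability $\E[2z^{(l)}(1-z^{(l)})]=\rho_l$. By \eqref{tree}, $((\Phi^tz)_v)_{t\le5L}$ can be coupled to equal $(z^{(R+t)})_{t\le5L}$ with probability $1-o(1)$. If the root is in $S$, it copies its second input, so $\E[z_v(1-z_v)1_S(v)]$ has a positive limit. Now (G3) follows from the Markov and Chebyshev inequalities, the variances being $o(1)$ by \eqref{tree}.
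\end{proof}

On a good network, the Cauchy--Schwarz inequality gives
\begin{equation}\label{holder}
\|\Phi P-\Phi P'\|\le\frac1n\sum_u\deg(u)\TV(P_u,P'_u)\le C\|P-P'\|^{1/2},
\end{equation}
and likewise for vectors. A sequence of vectors $m(0),\dots,m(\ell)$ with $\ell\le5L$ is a \emph{pseudo-orbit} if $\|m(t+1)-\Phi m(t)\|\le3\varepsilon_n$ for all $t<\ell$. Iterating \eqref{holder}, we see that a pseudo-orbit satisfies
\begin{equation}\label{shadow}
\|m(t)-\Phi^tm(0)\|\le C(\log n)^{-2^{-R}}=o(1),\qquad t\le R.
\end{equation}
For profiles $P(0),\dots,P(\ell)$ with $\ell\le5L$, let $m_v(t)$ be the mean of the first coordinate under $P_v(t)$, and let $\err_v(t)=\TV(P_v(t+1),(\Phi P(t))_v)$. The sequence is a \emph{fine pseudo-orbit} if, for each $t<\ell$, all but $\varepsilon_nn$ vertices satisfy
\begin{equation}\label{fine}
\err_v(t)\le n^{-1/4}\qquad\text{or}\qquad\max\{\err_v(t),m_v(t+1)\}\le\varepsilon_n.
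\end{equation}
Its marginals are then pseudo-orbits. Finally, if $(X,X')$ has law $\nu$ on $A$, put
\[e(\nu)=\E\Var(X\mid X')=\sum_{a=0,1}\frac{\nu(0,a)\nu(1,a)}{\nu(0,a)+\nu(1,a)},\]
with $0/0=0$. Note that $|e(\nu)-e(\nu')|\le2\TV(\nu,\nu')$ and $e(\nu)\ge\nu(0,0)\nu(1,0)$.

The next two statements are deterministic and hold on every good network. They are proved in Section \ref{sec3}.

\begin{proposition}\label{decor}
Let $P(0),\dots,P(\ell)$ be a fine pseudo-orbit whose two marginals are within $o(1)$ of $z$ at all times. Suppose that $e(P_v(0))\ge n^{-\gamma}$ for all but $o(n)$ vertices $v\in S$. Then $\delta(P(t))=\rho+o(1)$ for $L/3\le t\le\ell$.
\end{proposition}

\begin{proposition}\label{relax}
Let $m(0),\dots,m(\ell)$ be a pseudo-orbit.
\begin{itemize}
\item[(a)] If $\|m(0)-z\|=o(1)$, then $\|m(t)-z\|=o(1)$ for all $t\le\ell$.
\item[(b)] If $\ell\ge R$ and $d(m(t),m(t))\ge\rho/3$ for all $t\le R$, then $\|m(t)-z\|=o(1)$ for $R\le t\le\ell$.
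\end{itemize}
\end{proposition}

The hypothesis of (b) contains no $o(1)$ term, so the error in its conclusion depends only on $n,r,p$.

\subsection{Hidden randomness}

Let $\beta=\rho/8$ and $U=\{v\in V:v>\beta n\}$. Write $\wedge$ for the rule $a\mapsto a_1a_2$, and put
\[\vartheta=\beta(1-\beta)\pi(\wedge)e^{-r},\qquad\zeta=\frac{p-\rho/3}{p-\rho/4}.\]
Since $\rho\le2p$, we have $0<\zeta<1$ and $p-\rho/4\ge p/2$. Let $K=2^j$ be the largest power of two with $(\vartheta p/2)^K\ge n^{-\gamma/3}$. Then $K$ has order $\log n$, so we can fix $c\in(0,1/100)$ such that $T=\lfloor n^c\rfloor$ satisfies
\begin{equation}\label{choice}
T\max(\vartheta,\zeta)^K(\log n)^5\to0.
\end{equation}

A vertex $h$ is the \emph{head} of a \emph{detector} if the following three conditions hold.
\begin{itemize}
\item The $K-1$ vertices $y_{i_l}\cdots y_{i_1}(h)$ with $0\le l<j$ and indices in $\{1,2\}$ are distinct, lie outside $U$ and have rule $\wedge$. They form the detector.
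\item Each of them other than $h$ has $\deg=1$. These are the \emph{inner} vertices.
\item The $K$ vertices $y_{i_j}\cdots y_{i_1}(h)$ with indices in $\{1,2\}$ lie in $U$. These are the \emph{sensors}, and they need not be distinct.
\end{itemize}
Thus $x_h(t+j)=1$ exactly when all sensors equal $1$ at time $t$. Distinct detectors are disjoint. Indeed, the level of a vertex in a detector is determined by the number of $y_1$-steps it needs to reach $U$, and an inner vertex determines its parent.

Call a vertex \emph{null} if its rule is identically $0$, and let $Z$ be the set of null vertices and heads. A \emph{port} is a vertex $w$ with rule $a\mapsto a_1$ and $y_1(w)\in Z$, and $y_1(w)$ is its \emph{source}. A vertex that is neither a port nor in a detector is \emph{ordinary}.

Let $\F_{-1}$ be generated by the rules, the lists of detectors and ports, and all inputs $y_i(v)$ with $i\ge1$ except the sensors and sources. For $a\ge0$, let $\F_a$ be generated by $\F_{-1}$ and the values $x_v(s)$ for $s\le a$ and $v$ not inner. Put
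\[m^a(t)=\E[x(t)\mid\F_a].\]
Partition $V$ into \emph{blocks}, namely the detectors and the remaining single vertices. The \emph{data} of a block are the inputs, spare inputs and initial values of its vertices.

\begin{lemma}\label{product}
Given $\F_a$, the data of different blocks are independent. The source of a port $w$ is uniform on
\[Z_a(w)=\{u\in Z:\ x_u(s)=x_w(s+1)\text{ for }0\le s<a\}.\]
The sensors and initial values of a detector are distributed as independent uniform elements of $U$ and Bernoulli($p$) variables, conditioned to reproduce the observed values of the head from the observed values on $U$.
\end{lemma}

\begin{proof}
Moving sensors within $U$ and sources within $Z$ changes only the degrees of vertices of $U$, null vertices and heads. None of these can be inner, before or after the move. So the lists of detectors and ports do not change, and this proves the case $a=-1$.

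Now prescribe the values of all non-inner vertices up to time $a$. By induction on time, the orbit has these values if and only if each block, when fed with the prescribed values, produces its own. This is an intersection of events that each involve the data of one block, which gives the general case.
\end{proof}

For $b\ge0$, replace the source of each port $w$ by $y_0(w)$ whenever $y_0(w)\in Z_b(w)$. Let $\tilde x^b$ be the orbit of $x(0)$ in the resulting network. It agrees with $x$ up to time $b$. The new sources are again independent and uniform on the sets $Z_b(w)$, so
\begin{equation}\label{same}
\tilde x^b\text{ and }x\text{ have the same conditional law given }\F_b.
\end{equation}

Call $g\in[0,1]^V$ \emph{$a$-local} if each $g_v$ is determined by $\F_a$ and the values $x_v(t)$, $\tilde x^b_v(t)$ with $t\le a+5L$ and $b\ge a$. A \emph{pair process} is either $(x(t),\tilde x^b(t))$ with $b\ge a$, or $(x(t),x(t+\lambda))$ with $\lambda\ge0$. We consider it on an interval of times $t$ for which all times involved lie between $\max(a,1)$ and $a+5L$. Its \emph{profiles given $\F_a$} are the conditional laws $P_v(t)$ of its values at $v$.

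Let $\mathcal B$ consist of the vertices in detectors and the ports whose source or spare input is a head. Call $v$ \emph{$a$-regular} if $v\notin\mathcal B$ and
\begin{gather*}
\P(v\in\mathcal B\mid\F_a)\le\varepsilon_n,\qquad\P(v\text{ is not tree-like}\mid\F_a)\le n^{-1/4},\\
\E\big[\#\{u:v\in B(u)\}\mid\F_a\big]\le n^{1/2}.
\end{gather*}

\begin{lemma}\label{local}
(a) If $g$ is $a$-local, then with probability at least $1-2n^{-0.4}$,
\begin{equation}\label{conc}
\big|\av g-\E[\av g\mid\F_a]\big|\le n^{-1/4}.
\end{equation}
(b) With probability tending to one, the number $M$ of detectors is at least $n\vartheta^K/C$, and for each $-1\le a\le T$ all but $\varepsilon_nn$ vertices are $a$-regular. In that case the profiles given $\F_a$ of any pair process form a fine pseudo-orbit, with $\err_v(t)\le n^{-1/4}$ at $a$-regular ordinary vertices. Also, $(m^{-1}(t))_{0\le t<5L}$ is a pseudo-orbit.
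\end{lemma}

\begin{proof}
Given $\F_a$, we evaluate $x_v(t)$ and $\tilde x_v^b(t)$ by the following exploration. The value of a non-inner vertex at a time $\le a$ is known. Otherwise we read the data of its block and recursively evaluate the earlier values that are needed. These are at the inputs of an ordinary vertex, at the sensors of a detector, and at the source of a port and its spare input if that lies in $Z$. Apart from the block of $v$, a detector is entered only through its head. So every block that is read lies within $5L+j<6L$ steps of $v$, except possibly the block of $v$ when $v$ is inner.

Run several explorations in turn, using an independent copy of the data of any block that an earlier exploration has read. By Lemma \ref{product}, the results are independent and have the correct marginal laws. They equal the true results unless two of the true explorations read a common block. The conditional probability of such an overlap therefore bounds the total variation distance from independence.

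If $u,v$ are in different blocks, an overlap implies $B(u)\cap B(v)\neq\emptyset$. By \eqref{tree}, $\E\Var(\av g\mid\F_a)\le n^{-0.9}+K/n$, and (a) follows.

For (b), choose the vertices of a detector, their rules, its $K-2$ edges and its sensors, and require all other inputs to avoid its inner vertices. This gives
\[\E M=(1+o(1))\,(\beta n)^{K-1}\pi(\wedge)^{K-1}n^{-(K-2)}(1-\beta)^Ke^{-r(K-2)},\]
which has order $n\vartheta^K\ge n^{0.9}$. As detectors are disjoint, changing the rule and inputs of one vertex changes $M$ by at most $C$. The Efron--Stein inequality gives $\Var M\le Cn$, and the bound on $M$ follows.

With probability $1-O(1/n)$, no vertex is used more than $\log n$ times as an input or spare input. Hence $\E|\mathcal B|\le Cn\vartheta^K\log n$. By Markov's inequality, \eqref{tree} and the bound on $|B(u)|$, the expected fraction of vertices that are not $a$-regular is at most $C\vartheta^K(\log n)^3+n^{-0.4}$. Markov's inequality again and \eqref{choice} give the claim on regular vertices.

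Let $v$ be regular and ordinary. Its inputs are known and are not inner, and their explorations do not overlap if $v$ is tree-like. So $\err_v(t)\le n^{-1/4}$. Now let $v$ be a regular port. Its source is null, so $(\Phi P(t))_v$ is the point mass at $(0,0)$ for $t\ge1$. The pair process at $v$ equals $(0,0)$ at time $t+1$ whenever $v\notin\mathcal B$, so the second alternative in \eqref{fine} holds. For the step from time $0$ to time $1$ of $m^{-1}$, ordinary vertices are treated in the same way, and at ports both sides equal $p$.
\end{proof}

Next we show that new states make detectors fire. Let $\mathcal D_t$ be the event that
\[\av{x(s)}\ge p-\rho/8\quad\text{and}\quad\av{x(s)x(s')}\le p-\rho/3\qquad\text{for all distinct }s,s'\le t.\]
For $\alpha\in\{0,1\}$ and $j\le b\le t$, let $N^\alpha_{b,t}$ count the heads that have value $\alpha$ at time $0$, value $1$ at time $b$, and value $0$ at all other times up to $t$.

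\begin{lemma}\label{spike}
With probability tending to one, for all $\alpha$ and all $j\le b\le t\le T$, if $\mathcal D_t$ holds then $N^\alpha_{b,t}\ge n^{1-\gamma/2}$.
\end{lemma}

\begin{proof}
Fix $\alpha,b,t$, and let $N_s$ count the heads that follow the required pattern up to time $s$. Consider an additional detector with fresh sensors and initial values, which reads the orbit $x$ and does not affect it. Let $\Pi_s$ be the conditional probability, given $x$, that it follows the pattern up to time $s$. Put $N_{-1}=M$ and $\Pi_{-1}=1$.

The sequence $\Pi_s$ is nonincreasing, and $\Pi_s$ is $\F_{s-1}$-measurable. The first $j$ values of the head depend only on the initial values. They are correct with probability at least $c_p=\min(p,1-p)\prod_{s\ge1}(1-p^{2^s})>0$. The later values are correct if all sensors equal $1$ at time $b-j$ and at no other time up to $t-j$. So on $\mathcal D_t$, a union bound and \eqref{choice} give
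\[\Pi_t\ge c_p\Big(\frac n{|U|}\Big)^K\Big[(p-\rho/4)^K-T(p-\rho/3)^K\Big]\ge\Pi_*:=\frac{c_p}2\Big(\frac p2\Big)^K.\]

By Lemma \ref{product}, given $\F_{s-1}$, each head counted by $N_{s-1}$ is counted by $N_s$ with probability $\Pi_s/\Pi_{s-1}$, independently. Stop $N_s/\Pi_s$ just before $\Pi_s$ falls below $\Pi_*$. Given $\F_{-1}$, the stopped process is a sum of $M$ orthogonal martingales with mean $1$ and values in $[0,1/\Pi_*]$. Its variance is thus at most $M/\Pi_*$, and
\[\P(\mathcal D_t,\ N_t<M\Pi_*/2\mid\F_{-1})\le4/(M\Pi_*).\]
When $M\ge n\vartheta^K/C$ we have $M\Pi_*\ge n^{1-\gamma/3}/C$. A union bound over $\alpha,b,t$ ends the proof.
\end{proof}

Let $\mathcal E$ be the event that all of the following hold:
\begin{itemize}
\item the conclusions of Lemmas \ref{good}, \ref{local}(b) and \ref{spike};
\item for each $\alpha$, at least $n/C$ null vertices have initial value $\alpha$;
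\item \eqref{conc} holds for all $-1\le a\le T$ and all the $a$-local averages of the forms $\av{x(t)}$, $\av{x(s)x(t)}$, $N^\alpha_{b,t}/n$ and $d(x(t),\tilde x^b(t))$, with $s,t,b\le a+5L$;
\item for all $t\le4L$,
\begin{equation}\label{goal}
\av{x(t)}=p+o(1)\quad\text{and}\quad\av{x(s)x(t)}=p-\rho_s/2+o(1)\ \text{ for all }s<t.
\end{equation}
\end{itemize}
Then $\P(\mathcal E)\to1$. Indeed, the third item concerns $O(T^3)$ averages. For the last item, on the $r$-ary tree $x_v(0)$ and $x_v(t-s)$ are independent Bernoulli($p$) variables, so they differ with probability $\rho_0$. By induction, $x_v(s)$ and $x_v(t)$ differ with probability $\rho_s$. Now use \eqref{tree} and Chebyshev's inequality.

\begin{lemma}\label{seed}
Assume $\mathcal E$. Let $a\ge-1$, $b=a+L$ and $0\le\lambda\le2L$, and suppose that $b+\lambda\le T$ and $\mathcal D_{b+\lambda}$ holds. Let $P(t)$ be the profiles given $\F_a$ of $(x(t),x(t+\lambda))$ if $\lambda\ge1$, and of $(x(t),\tilde x^b(t))$ if $\lambda=0$. Then $e(P_v(b+2))\ge n^{-\gamma}$ for all but $o(n)$ vertices $v\in S$.
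\end{lemma}

\begin{proof}
Since $\av{\deg^2}\le C$, for all but $o(n)$ vertices $v\in S$ both $v$ and the port $w=y_1(v)$ are $a$-regular. Fix such a $v$. The source of $w$ is null, so there is $\alpha$ such that $Z_a(w)$ consists of the vertices of $Z$ with values $\alpha,0,\dots,0$ before time $a$.

Let $G_u$ be the event that $u$ is counted by $N=N^\alpha_{b,b+\lambda}$ and $w\notin B(u)$. Given $\F_a$, it does not depend on the data of $w$, and it implies $u\in Z_a(w)$. Let $G$ be the event that the source of $w$ is counted by $N$. By Lemmas \ref{product} and \ref{spike} and by \eqref{conc},
\[\P(G\mid\F_a)\ge\frac1n\sum_u\P(G_u\mid\F_a)\ge\frac{\E[N\mid\F_a]-n^{1/2}}n\ge\tfrac12n^{-\gamma/2}.\]

If $\lambda\ge1$, then on $G$ the pair process at $w$ equals $(1,0)$ at time $b+1$. If $\lambda=0$, this is true provided that $y_0(w)$ is a null vertex with initial value $\alpha$. The spare input is independent of $G$, of the initial state and of $\F_a$, and there are at least $n/C$ such vertices. (For $a=-1$ this count is not $\F_a$-measurable, but it fails with exponentially small conditional probability.) In both cases $P_w(b+1)$ gives mass at least $n^{-\gamma/2}/C$ to $(1,0)$. By regularity it gives mass at least $1-\varepsilon_n$ to $(0,0)$. So $e(P_w(b+1))\ge n^{-\gamma/2}/C$.

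The rule of $v$ is $a_1\oplus a_2$. Conditioning on the pair at its second input gives $e((\Phi P(b+1))_v)\ge e(P_w(b+1))$. The lemma follows because $\err_v(b+1)\le n^{-1/4}$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{main}]
We argue deterministically on $\mathcal E$. Since $d(x,x')=\av x+\av{x'}-2\av{xx'}$, it suffices to prove \eqref{goal} for all $t\le T$, with errors that do not depend on $t$. Put $b_i=iL-1$.

\medskip\noindent\emph{Step 1.} We claim that if $i=0$, or if $b_i\le T$ and $\mathcal D_{b_i}$ holds, then
\begin{equation}\label{mixed}
\|m^{b_i}(t)-z\|=o(1)\qquad\text{for }b_{i+1}\le t\le b_{i+5},
\end{equation}
with an error that does not depend on $i$. For $i=0$ we have $m^{-1}(0)=(p,\dots,p)$. So $\|m^{-1}(R)-z\|=o(1)$ by \eqref{shadow}, and Proposition \ref{relax}(a) applies.

Let $i\ge1$ and assume the claim for $i-1$. Put $a=b_{i-1}$ and $b=b_i$, and consider the profiles given $\F_a$ of $(x(t),\tilde x^b(t))$ for $b+2\le t\le b+L$. By \eqref{same}, both marginals are $m^a(t)$, which is within $o(1)$ of $z$. Lemma \ref{seed} and Proposition \ref{decor} give
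\[\E[d(x(t),\tilde x^b(t))\mid\F_a]=\rho+o(1),\qquad b+L/2\le t\le b+L.\]
Applying \eqref{conc} twice, we may replace $\F_a$ by $\F_b$. Two Bernoulli($u$) variables differ with probability at most $4u(1-u)$, however they are coupled. By \eqref{same}, it follows that $d(m^b(t),m^b(t))\ge\rho/3$ at these times. Proposition \ref{relax}(b), applied from time $b+\lceil L/2\rceil$, gives \eqref{mixed}. The error is that of Proposition \ref{relax}(b), and does not involve the error of the previous round.

\medskip\noindent\emph{Step 2.} Let $4L<t\le T$ and assume $\mathcal D_{t-1}$. Then \eqref{mixed} holds whenever $b_i<t$. We deduce \eqref{goal} at time $t$. Its first part follows from \eqref{mixed}, \eqref{conc} and (G3).

First consider any $s<t'\le t$ with $\lambda=t'-s\le2L$. We claim that
\begin{equation}\label{short}
\av{x(s)x(t')}=p-\rho_s/2+o(1).
\end{equation}
If $s<b_2$, then $t'\le4L$ and this is part of $\mathcal E$. Otherwise take $i$ with $b_{i+2}\le s<b_{i+3}$, and put $a=b_i$ and $b=b_{i+1}$. Then $b+\lambda<t$ and $t'\le b_{i+5}$. Consider the profiles given $\F_a$ of $(x(u),x(u+\lambda))$ for $b+2\le u\le s$. By \eqref{mixed} and Lemma \ref{seed}, they satisfy the hypotheses of Proposition \ref{decor}, so $\delta(P(s))=\rho+o(1)$. Both marginals have average $p+o(1)$, and $\rho_s=\rho+o(1)$. Now \eqref{conc} gives \eqref{short}.

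It remains to treat $t-s>2L$. Let $i$ be minimal with $b_i\ge s$, and put $t'=b_{i+1}$, so that $t'-s\le2L$ and $t'<t$. For $u\in\{t',t\}$ choose $k\ge i$ with $b_{k+1}\le u<b_{k+2}$. The state $x(s)$ is $\F_{b_k}$-measurable except at the inner vertices, of which there are at most $\varepsilon_nn$. So \eqref{conc} and \eqref{mixed} give
\[\av{x(s)x(u)}=\av{x(s)m^{b_k}(u)}+o(1)=\av{x(s)z}+o(1).\]
Hence $\av{x(s)x(t)}=\av{x(s)x(t')}+o(1)$, and \eqref{short} completes the proof of \eqref{goal}.

The errors in Step 2 do not depend on $t$, since the only inductive input was $\mathcal D_{t-1}$. As $\rho_s\ge\rho$, the estimates \eqref{goal} up to time $t$ imply $\mathcal D_t$ for large $n$. The induction therefore continues up to $T$.
\end{proof}

\section{Proofs of Propositions \ref{decor} and \ref{relax}}\label{sec3}

In this section a good network is fixed, and expectations refer to auxiliary randomness. We need three lemmas.

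\begin{lemma}\label{entropy}
Let $\sigma$ be a random colouring, independent of $\bv$, and let $X_v\in A$ be a fixed function of $\sigma_v$. Then
\[\E\big|\delta(\Phi X)-\phi(\delta(X))\big|^2\le\E D(\sigma)\le H(\sigma_\bv\mid f_\bv,\sigma_{y(\bv)})-\tfrac1nH(\sigma)+o(1),\]
where the conditional entropy refers to the joint randomness of $\sigma$ and $\bv$.
\end{lemma}

\begin{proof}
Consider the event that a rule, applied to the pairs carried by $r$ colours, gives two different bits. It has probability $\delta(\Phi X)$ under the law of $(f_\bv,\sigma_{y(\bv)})$, and probability $\phi(\delta(X))$ under $\pi\otimes\mu^{\otimes r}$. So the first inequality is Pinsker's. For the second, describe $\sigma$ by its type and its rank among the colourings of that type. By (G1), $H(\sigma)\le n\E\Sigma(\sigma)+2n^{2/3}$. Finally, conditional entropy is concave in the joint law.
\end{proof}

Let $\Gamma_v$ be the array of the rules of the vertices $y_{i_l}\cdots y_{i_1}(v)$ with $l<R$ and indices in $\{1,\dots,r\}$. It takes $n^{o(1)}$ values, it is a function of $(f_v,\Gamma_{y(v)})$, and it determines $z_v$ and $1_S(v)$.

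For a profile $P$ and a labelling $Y$ of $V$, let $\xi$ have law $P_\bv$ given $\bv$, and put
\[\mathcal I(P\mid Y)=H(\xi\mid Y_\bv)-H(\xi\mid\bv).\]
This vanishes if $P_v$ is a function of $Y_v$. Since entropy is uniformly continuous on laws on $A$, it is uniformly continuous in $P$, with a modulus that does not depend on $n$ or $Y$.

For $u\in[0,1]$, let $Q_u$ be the kernel on $A$ that replaces $(a,a')$ by $(a,a)$ with probability $u$. It acts on profiles vertex by vertex, and $\delta(Q_uP)=(1-u)\delta(P)$.

\begin{lemma}\label{annealed}
(a) Let $\ell\le5L$ and $\eta_t\in[0,1]$, and suppose that
\[\|P(t+1)-Q_{\eta_t}\Phi P(t)\|\le(\log n)^{-3/2}\qquad\text{for }t<\ell.\]
Suppose also that $\|P(0)-P^*\|=o(1)$, where $P^*_v$ is a function of $\Gamma_v$. Then for every $t<\ell$,
\[\delta(P(t+1))=(1-\eta_t)\phi(\delta(P(t)))+o(1).\]
(b) Let $\ell$ be fixed and $P(t)=\Phi^tP(0)$, with $P(0)$ arbitrary. For any labelling $Y$,
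\[\sum_{t<\ell}\big|\delta(P(t+1))-\phi(\delta(P(t)))\big|^2\le H(Y_\bv)+\sum_{t\le\ell}\mathcal I(P(t)\mid Y)+o(1),\]
where the error may depend on $\ell$.
\end{lemma}

\begin{proof}
(a) We realise the profiles by a random trajectory. Let the $X_v(0)$ be independent with laws $P_v(0)$. Obtain $X_v(t+1)$ from $(\Phi X(t))_v$ in two moves, using fresh randomness for each $(v,t)$. First apply $Q_{\eta_t}$, according to a Bernoulli($\eta_t$) coin $J_v(t)$. Then apply the kernel, given by a maximal coupling, that carries $(Q_{\eta_t}\Phi P(t))_v$ to $P_v(t+1)$. Let $E_v(t)$ be the new value if the second move changes the value, and $*$ otherwise.

If $v$ is tree-like, induction from the leaves shows that $X_v(t)$ has law $P_v(t)$ and $(\Phi X(t))_v$ has law $(\Phi P(t))_v$. By (G2), $\P(E_\bv(t)\ne*)\le2(\log n)^{-3/2}$, and so $\sum_tH(E_\bv(t))=o(1)$. Also, the variables at $v$ depend only on randomness attached to $B(v)$. So (G2) gives
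\begin{equation}\label{lln}
\E|\delta(X(t))-\delta(P(t))|+\E|\delta(\Phi X(t))-\delta(\Phi P(t))|\le Cn^{-1/4}.
\end{equation}

Colour $v$ by $\sigma_v=(\Gamma_v,(X_v(t))_{t\le\ell},(J_v(t))_{t<\ell})$. The choice of $L$ ensures that there are enough colours. Given $(f_v,\sigma_{y(v)})$, we know $\Gamma_v$, and we recover the rest of $\sigma_v$ from $X_v(0)$, the coins and the $E_v(t)$. Therefore
\begin{align*}
H(\sigma_\bv\mid f_\bv,\sigma_{y(\bv)})&\le H(X_\bv(0)\mid\Gamma_\bv)+\sum_tH(J_\bv(t))+o(1),\\
\tfrac1nH(\sigma)&\ge H(X_\bv(0)\mid\bv)+\sum_tH(J_\bv(t)).
\end{align*}
The difference is at most $\mathcal I(P(0)\mid\Gamma)+o(1)=o(1)$. Lemma \ref{entropy} and \eqref{lln} give $\delta(\Phi P(t))=\phi(\delta(P(t)))+o(1)$ for every $t<\ell$, as required.

(b) Let $\xi_0,\dots,\xi_\ell$ be independent given $\bv$, with laws $P_\bv(0),\dots,P_\bv(\ell)$. Fix $t<\ell$. Start the random trajectory at time $t$ from $P(t)$, with no coins or corrections, and colour $v$ by $(X_v(t),\dots,X_v(\ell))$. If $v$ is tree-like, these variables are independent, because they depend on the starting values at different depths. All but the first are determined by $(f_v,\sigma_{y(v)})$. So Lemma \ref{entropy} and \eqref{lln} bound the $t$-th term on the left by
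\[H(\xi_t\mid\xi_{t+1},\dots,\xi_\ell)-H(\xi_t\mid\bv)+o(1).\]
By the chain rule, the sum of these is at most $H(\xi_0,\dots,\xi_\ell)-\sum_{t\le\ell}H(\xi_t\mid\bv)+o(1)$. Now use $H(\xi_0,\dots,\xi_\ell)\le H(Y_\bv)+\sum_{t\le\ell}H(\xi_t\mid Y_\bv)$.
\end{proof}

Part (a) controls every step, but needs a well prepared starting point. To find one, we use the next lemma, which allows any starting point and controls most steps.

\begin{lemma}\label{most}
For any $X(0)\in A^V$, the trajectory $X(t)=\Phi^tX(0)$ satisfies
\[\frac1R\sum_{t<R}\Delta_t=o(1),\qquad\text{where }\Delta_t=\big|\delta(X(t+1))-\phi(\delta(X(t)))\big|.\]
\end{lemma}

\begin{proof}
Suppose not, and take a sequence of good networks and trajectories, with $n\to\infty$, along which the average is bounded away from $0$. Let $t,t_1,t_2,\dots$ be independent and uniform on $\{0,\dots,R-1\}$. Write $\bE$ for the expectation over these times, followed by the limit along a fixed nonprincipal ultrafilter on the sequence. Entropies refer only to $\bv$. Since $R\to\infty$, shifting finitely many of the times by constants does not change $\bE$ of a bounded quantity. We shall show that $\bE\Delta_t^2=0$.

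Consider labellings $W$ of $V$ whose number of values $|W|$ is bounded in $n$, and which may depend on finitely many $t_i$ but not on $t$. Let $P^W_v(s)$ be the law of $X_\bv(s)$ given $W_\bv=W_v$, and put $h(W)=\bE H(X_\bv(t)\mid W_\bv)$. Note that $\delta(P^W(s))=\delta(X(s))$. For the labelling
\[Y^k_v=(X_v(t_1),\dots,X_v(t_k))\]
we write $P^k$ and $h_k$. The numbers $h_k$ decrease to a limit $h$.

Every $W$ has $h(W)\ge h$. Indeed, for $l$ new random times $t'_1,\dots,t'_l$,
\[lh\le h_0+\dots+h_{l-1}=\bE H(X_\bv(t'_1),\dots,X_\bv(t'_l))\le\log|W|+l\,h(W),\]
and $l$ is arbitrary. Comparing $P^W$ and $P^{W'}$ with $P^{(W,W')}$ by Pinsker's inequality, we get
\begin{equation}\label{pin}
\bE\|P^W(t)-P^{W'}(t)\|\le\sqrt{h(W)-h}+\sqrt{h(W')-h}.
\end{equation}

We next show that $P^k$ nearly solves the mean-field equation. Lemma \ref{entropy}, applied to the nonrandom colouring $\sigma_v=(X_v(s))_{s\le R}$, gives $D(\sigma)\le\log4+o(1)$. Relative entropy decreases under maps, so $D_k=\bE D(Y^k)$ is nondecreasing and at most $\log4$. Let $W_v=(f_v,Y^k_{y(v)})$. By the chain rule, $D_{k+1}-D_k$ is the mean relative entropy of the law of $X_{y(\bv)}(t)$ given $W_\bv$, with respect to $\bigotimes_iP^k_{y_i(\bv)}(t)$. Applying the rule and Pinsker's inequality,
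\[\bE\|P^W(t+1)-\Phi P^k(t)\|\le\sqrt{D_{k+1}-D_k}.\]
The label $W_v$ determines $(X_v(t_1+1),\dots,X_v(t_k+1))$, so $h(W)\le h_k$. Together with \eqref{pin}, this shows that $\bE\|P^k(t+1)-\Phi P^k(t)\|\to0$ as $k\to\infty$. By \eqref{holder}, for each fixed $i$,
\begin{equation}\label{closed}
\lim_{k\to\infty}\bE\|P^k(t+i)-\Phi^iP^k(t)\|=0.
\end{equation}

Fix $k_0$ and $\ell$. Apply Lemma \ref{annealed}(b) with initial profile $P^k(t)$ and $Y=Y^{k_0}$, take $\bE$, and let $k\to\infty$. By \eqref{closed} and uniform continuity, we may replace $\Phi^iP^k(t)$ by $P^k(t+i)$ on both sides. For $k\ge k_0$ we have $\bE\,\mathcal I(P^k(t+i)\mid Y^{k_0})=h_{k_0}-h_k$. Hence
\[\ell\,\bE\Delta_t^2\le k_0\log4+(\ell+1)(h_{k_0}-h).\]
Dividing by $\ell$, and letting $\ell\to\infty$ and then $k_0\to\infty$, gives $\bE\Delta_t^2=0$, a contradiction.
\end{proof}

The map $\phi$ is increasing and strictly concave, with $\phi(0)=0$ and $(1-\eta)\phi'(0)>1$. This gives two elementary facts about sequences in $[0,1]$ with $u_0\ge1/C$.
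\begin{itemize}
\item[(F1)] If $u_{t+1}\ge(1-\eta)\phi(u_t)-o(1)$ for all $t$, then $u_t$ stays bounded away from $0$.
\item[(F2)] If $u_{t+1}=\phi(u_t)+o(1)$ for all $t$, then $u_t=\rho+o(1)$ uniformly in $t\ge t_n$, for any given $t_n\to\infty$. If $u_0=\rho+o(1)$, this holds for all $t$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{relax}]
(a) Write $m\otimes m'$ for the profile with independent coordinates of means $m_v$ and $m'_v$. Then $\Phi(m\otimes m')=\Phi m\otimes\Phi m'$ and $\delta(m\otimes m')=d(m,m')$. Apply Lemma \ref{annealed}(a), with $\eta_t=0$ and $P^*=z\otimes z$, to $m(t)\otimes m(t)$ and to $m(t)\otimes\Phi^tz$. By (F2) and (G3), both $d(m(t),m(t))$ and $d(m(t),z)$ equal $\rho+o(1)$ for all $t\le\ell$. So does $d(z,z)$, and \eqref{polar} gives the result.

(b) Sample three independent states $X,X',X''$ from the product measures with means $m(0)$, $m(0)$ and $z$. By \eqref{lln}, \eqref{shadow} and (G3), there is an outcome for which, for all $t\le R$,
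\[d(\Phi^tX,\Phi^tX')=d(m(t),m(t))+o(1),\qquad d(\Phi^tX,\Phi^tX'')=d(m(t),z)+o(1).\]
By Lemma \ref{most}, the sequences $d(m(t),m(t))$ and $d(m(t),z)$ satisfy $u_{t+1}=\phi(u_t)+o(1)$ at all but $o(R)$ times $t<R$. So both satisfy it throughout an interval whose length tends to infinity. The first sequence is at least $\rho/3$ by assumption. So is the second, because $d(m,z)\ge\av{z(1-z)}$ for every $m$. By (F2), both equal $\rho+o(1)$ at the end $t^*\le R$ of the interval. Then \eqref{polar} gives $\|m(t^*)-z\|=o(1)$, and part (a) applies from time $t^*$.
\end{proof}

For Proposition \ref{decor}, the errors in Lemma \ref{annealed} are much larger than the initial noise $n^{-\gamma}$. We deal with this by magnifying the noise to order one, and undoing the magnification a little at each step.

\begin{proof}[Proof of Proposition \ref{decor}]
Let $m(t)$ be the first marginal of $P(t)$. Put $s_v(t)=m_v(t)(1-m_v(t))$ and $e_v(t)=e(P_v(t))\le s_v(t)$.

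Fix $v$ and $t$, and abbreviate $y_i=y_i(v)$. Expand $f_v=\sum_J\hat f(J)\prod_{i\in J}\chi_i$ in the orthonormal basis of the product measure with means $m_{y_i}(t)$, as in \cite[Chapter 8]{OD}. Here $\chi_i$ is the standardised $i$-th bit, and indices with $s_{y_i}(t)=0$ are omitted. For a vector $g$ with $0\le g\le s(t)$, define
\[\Psi_{v,t}(g)=\sum_{J\ne\emptyset}\hat f(J)^2\Big(1-\prod_{i\in J}\Big(1-\frac{g_{y_i}}{s_{y_i}(t)}\Big)\Big).\]
This function is increasing in $g$, and is at most the variance of $f_v$. It is concave along rays from $0$, because a product of nonnegative decreasing convex functions is convex. Thus
\begin{equation}\label{concave}
\Psi_{v,t}(\theta g)\ge\theta\Psi_{v,t}(g),\qquad0\le\theta\le1.
\end{equation}

Let the pairs $(X_i,X'_i)$ be independent with laws $P_{y_i}(t)$. The variables $\E[\chi_i\mid X'_i]$ are independent and centred, with variances $1-e_{y_i}(t)/s_{y_i}(t)$. So $\Psi_{v,t}(e(t))$ is the expected conditional variance of $f_v(X)$ given $X'_1,\dots,X'_r$. Conditioning only on $f_v(X')$ leaves more variance, and hence
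\begin{equation}\label{super}
e_v(t+1)\ge\Psi_{v,t}(e(t))-2\err_v(t).
\end{equation}
Let $\Sym(m,g)$ be the profile that has both marginals $m_v$ and gives mass $g_v$ to each of $(0,1)$ and $(1,0)$. The correlation of its two coordinates is $1-g_v/(m_v(1-m_v))$. The same expansion therefore gives
\begin{equation}\label{sym}
Q_u\Phi\Sym(m(t),g)=\Sym\big(\Phi m(t),\,((1-u)\Psi_{v,t}(g))_{v\in V}\big).
\end{equation}

Let $\theta_t=\min\{1,n^{-\gamma}(1-\eta)^{-t}\}$ and $\eta_t=1-\theta_t/\theta_{t+1}$. Then $0\le\eta_t\le\eta$, and for $t\ge L/5$ we have $\theta_t=1$ and $\eta_t=0$. Put $g_v(0)=s_v(0)$ if $v\in S$ and $e_v(0)\ge n^{-\gamma}$, and $g_v(0)=0$ otherwise. Define recursively
\[\bar g_v(t+1)=(1-\eta_t)\Psi_{v,t}(g(t)),\qquad g_v(t+1)=\min\Big\{\bar g_v(t+1),\ \frac{e_v(t+1)}{\theta_{t+1}},\ s_v(t+1)\Big\}.\]
By construction, $g(t)\le s(t)$ and $\theta_tg(t)\le e(t)$ for all $t$. By \eqref{super}, monotonicity and \eqref{concave},
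\[\frac{e_v(t+1)}{\theta_{t+1}}\ge\bar g_v(t+1)-2n^\gamma\err_v(t).\]
We also have $\bar g_v(t+1)\le s_v(t+1)+\err_v(t)$. Consequently
\[0\le\bar g_v(t+1)-g_v(t+1)\le\min\big\{2n^\gamma\err_v(t),\ m_v(t+1)+\err_v(t)\big\}.\]
By \eqref{fine}, the right side has average $O(\varepsilon_n)$. In view of \eqref{sym}, the profiles $G(t)=\Sym(m(t),g(t))$ satisfy
\[\|G(t+1)-Q_{\eta_t}\Phi G(t)\|\le C\varepsilon_n.\]
Moreover, $G(0)$ is within $o(1)$ of $\Sym(z,z(1-z)1_S)$, whose value at $v$ is a function of $\Gamma_v$.

Lemma \ref{annealed}(a) now gives $\delta(G(t+1))=(1-\eta_t)\phi(\delta(G(t)))+o(1)$, and $\delta(G(0))\ge1/C$ by (G3). By (F1) and then (F2),
\[2\av{g(t)}=\delta(G(t))=\rho+o(1),\qquad L/3\le t\le\ell.\]
At these times $g(t)\le e(t)\le s(t)$, and $2\av{s(t)}=\rho+o(1)$ because $m(t)$ is close to $z$. So $\av{s(t)-e(t)}=o(1)$.

Under $P_v(t)$, the squared covariance of the two coordinates $X,X'$ is at most $\Var\E[X\mid X']=s_v(t)-e_v(t)$. The average absolute covariance is thus $o(1)$. Since both marginals are within $o(1)$ of $z$, we conclude that $\delta(P(t))=d(z,z)+o(1)=\rho+o(1)$.
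\end{proof}

\end{document}
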